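# Multi-level Steiner trees by a shifted grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed et al. proved that the $\ell$-level Steiner tree problem has a $\rho t_\ell$-approximation that makes at most $2\ell$ calls to a $\rho$-approximate Steiner tree algorithm. Here $t_\ell$ is the value of a linear program with more than $2^{\ell-1}$ constraints, which they evaluated for $\ell\le100$ by column generation and integer programming. We give a short proof of the full result, including the numerical ratios, in which no linear or integer program is solved. It rests on one lemma: for any reals $x_1\le\dots\le x_\ell$, the ratio $t_\ell$ lies between the smallest and the largest of the $\ell$ numbers $\frac1i\sum_j\max(0,1+x_i-x_j)$.

## 1. The theorem

We are given a connected graph with nonnegative edge costs $c$ and nonempty terminal sets $T_1\supseteq\dots\supseteq T_\ell$. The *multi-level Steiner tree problem* asks for trees $E_1\supseteq\dots\supseteq E_\ell$, with $E_i$ spanning $T_i$, that minimize $\sum_i c(E_i)$. Let $\mathrm{OPT}$ be the minimum. Fix a $\rho$-approximation algorithm for the ordinary Steiner tree problem, called *the subroutine*.

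A set $Q=\{1=i_1<\dots<i_m\}\subseteq\{1,\dots,\ell\}$ cuts the levels into *blocks* $[i_k,b_k]$, where $b_k=i_{k+1}-1$ for $k<m$ and $b_m=\ell$. Define

$$
C_Q(y)=\sum_{k=1}^m b_k\,y_{i_k},\qquad
t_\ell=\max\Big\{\min_Q C_Q(y)\ :\ y_1\ge\dots\ge y_\ell\ge0,\ \sum_i y_i=1\Big\}. \tag{1}
$$

This is the linear program of Ahmed et al. [1, Section 2.2]. Their *composite heuristic* tries every $Q$ and returns the best result. A run on $Q$ treats the blocks from the top down. For block $k$ it sets the costs of the edges already chosen to zero, extends the current tree to span $T_{i_k}$, and prunes that tree to obtain the other levels of the block.

**Theorem.**

**(a)** For every $\ell$, a solution of cost at most $\rho t_\ell\,\mathrm{OPT}$ can be found with $\ell$ calls to the subroutine and deterministic polynomial extra time. The composite heuristic obeys the same cost bound.

**(b)** For a real number $N>0$, put $D_0=0$ and, for $k=0,\dots,\ell-1$,

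$$
a_k=\max_{0\le r\le k}\frac{k\ell-D_r}{\ell-r},\qquad D_{k+1}=D_k+N+a_k. \tag{2}
$$

Then $t_\ell-\ell/N$ has the same sign as $D_\ell-\ell^2$. In particular, $t_\ell=\ell/N$ for the unique $N$ with $D_\ell=\ell^2$.

**(c)** We have $t_1=1$, $t_2=4/3$, $t_3=3/2$ and $t_4=44/27$. Rounded to three decimals, further values are as follows.

| $\ell$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|
| $t_\ell$ | 1.713 | 1.778 | 1.828 | 1.869 | 1.905 | 1.936 | 1.963 | 1.986 | 2.007 |

| $\ell$ | 14 | 15 | 16 | 17 | 18 | 19 | 20 | 50 | 100 |
|---|---|---|---|---|---|---|---|---|---|
| $t_\ell$ | 2.025 | 2.041 | 2.056 | 2.070 | 2.083 | 2.094 | 2.106 | 2.265 | 2.351 |

### Previous work

Parts (a) and (c), with $2\ell$ calls and with the values given in decimals, are the main result of [1]. The reduction to (1) is easy. The work lies in bounding $t_\ell$, without which (a) gives no concrete guarantee. For this, [1] constructs a $2^{\ell-1}\times\ell$ constraint matrix, formulates an integer program that finds a violated constraint, and alternates between LP and ILP solvers. The table is the reported output of that computation. I know of no other proof of these ratios.

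The known short arguments give weaker bounds. Charikar, Naor and Schieber [2] obtained $4\rho$ by doubling and $e\rho$ by randomized doubling. These arguments were later extended to other multi-level problems [3, 4]. Karpinski et al. [5] obtained the ratio $3.802$ using particular Steiner tree subroutines.

### What is new

The new step is the two-sided lemma of Section 3. It replaces the matrix, the integer program and the column generation by a check of $\ell$ explicit sums. For example, the ratio $3/2$ for three levels, with which [1] answered a question from [5], follows by substituting $x=(0,\frac12,1)$. The lemma also gives the recurrence (b), which to my knowledge is new and which determines $t_\ell$ for every $\ell$.

The only outside result used for the theorem is the minimax theorem for finite games. It serves only to show that our bounds on $t_\ell$ are exact. The approximation guarantees do not need it.

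The ingredients have precedents:

- Merging independently computed trees is as in [2, 3], and the bound $C_Q$ is from [1].
- The randomly shifted grid is the device behind randomized doubling [2, 6].
- Degryse et al. [7] show that evaluating a "bidding function" on such a grid loses nothing in randomized online bidding. Our vector $x$ plays the role of the inverse of that function.
- The last step of the lemma is the classical Collatz–Wielandt comparison argument.

## 2. The algorithm: proof of (a)

Let $M_i$ be the cost of a cheapest tree spanning $T_i$. Then $M_1\ge\dots\ge M_\ell$ and $\sum_i M_i\le\mathrm{OPT}$.

1. Call the subroutine on each $T_i$ to get a tree $S_i$. For $i=2,\dots,\ell$ in turn, replace $S_i$ by $S_{i-1}$ if that is cheaper. The costs $y_i=c(S_i)$ are now nonincreasing, and $y_i\le\rho M_i$.
2. Find $Q$ minimizing $C_Q(y)$. This is a shortest path problem from $1$ to $\ell+1$, in which the arc $i\to j$ has length $(j-1)y_i$ for $i<j$.
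3. On every level of block $k$, use $H_k=S_{i_k}\cup\dots\cup S_{i_m}$.

The graphs $H_k$ are nested and span the required terminals. They are connected because every $S_i$ contains $T_\ell$. To obtain nested trees, extend the tree $H_m$ to a spanning tree of $H_{m-1}$, then to one of $H_{m-2}$, and so on.

The tree $S_{i_k}$ is used only on levels $1,\dots,b_k$. By (1) and scaling, the total cost is at most

$$
C_Q(y)\le t_\ell\sum_i y_i\le\rho t_\ell\,\mathrm{OPT}.
$$

The same accounting covers the composite heuristic. Setting costs to zero cannot raise the optimum, so the edges added for block $k$ cost at most $\rho M_{i_k}$. They lie on at most $b_k$ levels. The best run therefore costs at most $\rho\min_Q C_Q(M)\le\rho t_\ell\,\mathrm{OPT}$. ∎

The $2\ell$-call algorithm of [1] replaces step 3 by one composite run on $Q$. That run also costs at most $C_Q(y)$, provided it uses $S_{i_k}$ whenever the recomputed tree is more expensive under the modified costs. For an exact subroutine this proviso is vacuous.

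## 3. The lemma

Write $u_+=\max(u,0)$. For $x\in\mathbb R^\ell$ and $1\le i\le\ell$, put

$$
R_i(x)=\frac1i\sum_{j=1}^{\ell}(1+x_i-x_j)_+ .
$$

**Lemma.** If $x_1\le\dots\le x_\ell$, then $\ \min_i R_i(x)\le t_\ell\le\max_i R_i(x)$.

**Proof.** The vectors $y$ allowed in (1) are exactly those of the form $y_j=\sum_{i\ge j}p_i/i$ with $p$ a probability vector. Indeed, take $p_i=i(y_i-y_{i+1})$, where $y_{\ell+1}=0$.

Given $Q$, let $q_j$ be the index of the block containing level $j$. Since $b_k=\#\{j:q_j\le k\}$,

$$
b_1+\dots+b_{q_i}=\#\{(j,k):q_j\le k\le q_i\}=iR_i(q). \tag{3}
$$

Substituting for $y$ and exchanging the sums gives

$$
C_Q(y)=\sum_i\frac{p_i}{i}\,(b_1+\dots+b_{q_i})=\sum_i p_iR_i(q). \tag{4}
$$

*Upper bound.* Choose $U$ uniformly from $[0,1)$ and put $z_j=\lfloor x_j+U\rfloor$, so that $\mathbb E z_j=x_j$. The integer $1+z_i-z_j$ differs from its mean $1+x_i-x_j$ by less than $1$. It is therefore always nonnegative if the mean is nonnegative, and always nonpositive otherwise. Hence $\mathbb E R_i(z)=R_i(x)$.

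Let the blocks of $Q$ be the maximal intervals on which $z$ is constant. The number $iR_i(z)$ counts the pairs $(j,v)$ with $v$ an integer and $z_j\le v\le z_i$. By (3), $iR_i(q)$ counts only those pairs in which $v$ is a value taken by $z$. Thus $R_i(q)\le R_i(z)$. For every allowed $y$, (4) now gives

$$
\min_Q C_Q(y)\le\mathbb E\,C_Q(y)\le\sum_i p_iR_i(x)\le\max_i R_i(x).
$$

*Lower bound.* By (4), $t_\ell=\max_p\min_Q\sum_i p_iR_i(q)$. The minimax theorem therefore provides a random $Q$ with $\mathbb E R_i(q)\le t_\ell$ for every $i$.

Let $w=\mathbb E q$, and choose $i$ maximizing $w_i-x_i$. Then $x_i-x_j\le w_i-w_j$ for all $j$. Since $R_i$ is convex,

$$
R_i(x)\le R_i(w)\le\mathbb E R_i(q)\le t_\ell. \qquad ∎
$$

## 4. The values: proofs of (b) and (c)

By the lemma, it suffices to find a vector $x$ for which the $R_i(x)$ are equal, or nearly so. Given $N>0$ and $a_0\le\dots\le a_{\ell-1}$, put $x_{\ell-k}=-a_k/N$. This vector is nondecreasing, and

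$$
R_{\ell-k}(x)=\frac1{(\ell-k)N}\sum_{j=0}^{\ell-1}(N+a_j-a_k)_+ . \tag{5}
$$

**Proof of (b).** The numbers $a_k$ in (2) increase with $k$, because each fraction increases and the range of $r$ grows.

The terms $N+a_j-a_k$ increase with $j$ and are positive for $j\ge k$. The sum of their positive parts is therefore the largest of their suffix sums that start at some $r\le k$:

$$
\sum_j(N+a_j-a_k)_+=\max_{0\le r\le k}\big(D_\ell-D_r-(\ell-r)a_k\big)=D_\ell-k\ell.
$$

The last equality is the definition of $a_k$. Putting $i=\ell-k$ in (5) gives

$$
R_i(x)=\frac{\ell}{N}+\frac{D_\ell-\ell^2}{iN}\qquad(1\le i\le\ell).
$$

So every $R_i(x)-\ell/N$ has the sign of $D_\ell-\ell^2$. By the lemma, so does $t_\ell-\ell/N$. ∎

Any $t_\ell$, including each value plotted in [1], can thus be computed to any precision by bisection on $N$.

**Proof of (c).** For the vectors

$$
(0),\qquad \tfrac13(0,2),\qquad \tfrac12(0,1,2),\qquad \tfrac1{27}(0,13,24,35),
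$$

all the $R_i$ equal $1$, $\frac43$, $\frac32$ and $\frac{44}{27}$, respectively. For each remaining entry, the appendix lists a rounded solution of (2) for which all $\ell$ numbers (5) are within $0.0005$ of the stated value. By the lemma, so is $t_\ell$. ∎

This completes the proof of the theorem.

## 5. Two consequences

**The sequence $t_\ell$ is nondecreasing and at most $e$.** By the proof of (b), some nondecreasing $x$ has $R_i(x)=t_\ell$ for all $i$. Deleting its last coordinate cannot increase any remaining $R_i$, so $t_{\ell-1}\le t_\ell$. In the last entry of the appendix, all the $R_i$ are below $2.351$. That single vector therefore proves the ratio $2.351\rho$ for every $\ell\le100$.

For arbitrary $\ell$, the choice $x_j=\ln j$ recovers the bound of [2]:

$$
R_i(x)=\frac1i\sum_j\Big(\ln\frac{ei}{j}\Big)_+\le\frac1i\int_0^{ei}\ln\frac{ei}{u}\,du=e.
$$

**The limit of $t_\ell$ is $e$.** This was left open in [1], and here we use one more published result.

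In *online bidding* on $\{1,\dots,\ell\}$, a player makes increasing bids until one reaches an unknown threshold $i$, and pays the sum of the bids made. Chrobak et al. [6, Theorem 2(b) and its proof] show that if a randomized strategy pays at most $\beta i$ in expectation for every $i$, then $\beta\ge(1-o(1))e$ as $\ell\to\infty$.

Take the random $Q$ from the lower bound in the lemma and bid $b_1,\dots,b_m$. By (3), the expected payment is $i\,\mathbb E R_i(q)\le t_\ell\, i$. Hence $t_\ell\to e$.

## Appendix: the vectors for (c)

In each case $a_k=k$ for $0\le k\le\lfloor N\rfloor$, and the remaining $a_k$ are listed in order. All decimals are to be read as exact numbers.

To check an entry, form the running sums $D_r=\sum_{j<r}(N+a_j)$. The sum in (5) is then $D_\ell-D_r-(\ell-r)a_k$, where $r=\#\{j:N+a_j<a_k\}$.

| $\ell$ | $N$ | remaining $a_k$ |
|---|---|---|
| 5 | 2.918 | 3.021, 4.388 |
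| 6 | 3.375 | 4.125, 5.625 |
| 7 | 3.830 | 4.028, 5.268, 6.893 |
| 8 | 4.281 | 5.103, 6.431, 8.219 |
| 9 | 4.7233 | 5.0346, 6.2219, 7.6384, 9.5960 |
| 10 | 5.166 | 6.093, 7.357, 8.889, 11.001 |
| 11 | 5.604 | 6.040, 7.199, 8.523, 10.163, 12.433 |
| 12 | 6.043 | 7.091, 8.319, 9.728, 11.457, 13.891 |
| 13 | 6.4787 | 7.0434, 8.1857, 9.4564, 10.9508, 12.7749, 15.3656 |
| 14 | 6.914 | 7.007, 8.098, 9.296, 10.634, 12.190, 14.113, 16.865 |
| 15 | 7.349 | 8.047, 9.177, 10.419, 11.826, 13.445, 15.469, 18.379 |
| 16 | 7.782 | 8.015, 9.103, 10.281, 11.573, 13.031, 14.725, 16.850, 19.911 |
| 17 | 8.214 | 9.049, 10.171, 11.396, 12.744, 14.250, 16.032, 18.259, 21.465 |
| 18 | 8.642 | 9.021, 10.107, 11.272, 12.531, 13.929, 15.501, 17.358, 19.687, 23.038 |
| 19 | 9.0714 | 10.05159, 11.17411, 12.38096, 13.68879, 15.12502, 16.76625, 18.69844, 21.13107, 24.62713 |
| 20 | 9.4989 | 10.0264, 11.1112, 12.2649, 13.5004, 14.8576, 16.3467, 18.0464, 20.0540, 22.5874, 26.2276 |

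For $\ell=50$, take $N=22.078$ and the following $a_{23},\dots,a_{49}$. Here $D_{50}=2500$.

```
23.019  24.059  25.124  26.214  27.330  28.476  29.652  30.861  32.106
33.396  34.729  36.109  37.552  39.051  40.630  42.288  44.046  45.927
47.949  50.140  52.539  55.203  58.213  61.726  65.942  71.401  79.418
```

For $\ell=100$, take $N=42.542$ and the following $a_{43},\dots,a_{99}$. Here $D_{100}=9999.994$.

```
 43.005   44.020   45.045   46.082   47.129   48.189   49.260   50.344
 51.441   52.551   53.676   54.816   55.970   57.140   58.325   59.528
 60.749   61.990   63.248   64.527   65.829   67.153   68.499   69.873
 71.272   72.699   74.157   75.645   77.170   78.729   80.329   81.972
 83.659   85.398   87.192   89.045   90.960   92.945   95.006   97.152
 99.389  101.728  104.180  106.760  109.485  112.374  115.459  118.771
122.347  126.241  130.551  135.351  140.841  147.241  155.012  165.115
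180.230
```

For example, $k=99$ has $r=95$ and $D_{95}=8998.845$, which gives $R_1=99.999/42.542\approx2.3506$.
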